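# Depth and Location of the Volatility Minimum in a Self-Organizing Market

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the bar-attendance model, with $p$ agents each holding $n$ rules from a pool of $N$, has a volatility minimum in $n$ for a broad family of pools. The agents see the true history. The only addition to the model is a small error rate for the rules, which may vanish as the market grows. The minimum can become arbitrarily deep. At fixed error rate we obtain the typical fluctuation on the rising branch, $\sqrt{p+p^2n/N}$, up to logarithmic factors.

---

Traders who learn from a common record can damp the fluctuations of a market, because they abandon rules which fail. They can also amplify them, because they adopt the same successful rules together. How these two effects balance is a basic question about complex adaptive systems.

Arthur's bar-attendance model [1] poses the question in a simple form. Each week $p$ agents decide whether to visit a bar with cut-off $s$, and each follows the best of $n$ prediction rules drawn from a pool of $N$. Johnson *et al.* [2] simulated pools of averaging, copying and mirror rules, and observed that the volatility has a minimum at small $n$. Johnson, Hart and Hui [3] then treated the users of each rule as an independent crowd. That approximation gives a variance of order $p^2n/N$, which has no minimum. Much of the later theory concerns the minority game [4] and its relatives, in which each agent has independent random look-up tables [5–8]. For the bar model there are also results on equilibrium attendance distributions [9] and on fixed points with random linear predictors [10]. To our knowledge, none of these works proves a minimum in $n$ or bounds its depth and position.

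Here we do so, for a shared pool containing rules of the kinds used in Ref. [2] together with arbitrary further rules. We also prove that the scale proposed in Ref. [3] is correct up to logarithms once $n$ exceeds a multiple of $\ln(pN)$, under the conditions stated below. We do not assume stationarity or independence of the crowds, and the history is never replaced by random information.

The model is defined as follows. Let $p,N\ge3$ and $1\le n\le N$. Each agent fills a toolbag with $n$ independent uniform draws from the pool. The cut-off $s$ is half an odd integer, and $\sigma=s/p$ lies in a fixed interval $[\sigma_0,1-\sigma_0]$ with $\sigma_0>0$. If $x(t)$ is the attendance in week $t$, put
$$z(t)=x(t)-s,\qquad y(t)=-\operatorname{sgn}z(t).$$
A rule is any function which turns the attendance record into a forecast. The record begins with an arbitrary string of integers in $[0,p]$. The nominal advice $a_i^0(t)$ of rule $i$ is 1 (attend) if its forecast is below $s$, and 0 otherwise. The *copy rule* of lag $m$ forecasts $x(t-m)$ and the *mirror rule* forecasts $2s-x(t-m)$. Their nominal advice is $\frac12[1+y(t-m)]$ and $\frac12[1-y(t-m)]$ respectively.

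Unlike Ref. [2], we let each rule *slip* independently each week with probability $\varepsilon\in(0,\frac12]$. Its forecast is then replaced, for all its holders alike, by a uniform random number in $[0,p]$. Given the past, the issued advice $a_i(t)$ therefore has mean
$$\pi_i(t)=(1-\varepsilon)a_i^0(t)+\varepsilon\sigma .$$
Put $\theta=2\varepsilon\sigma_0$. The advice can be generated by tossing a fair coin with probability $\theta$, tossing a fixed biased coin with probability $\varepsilon-\theta$, and otherwise giving the nominal advice. We call all the random variables used for this purpose the *coins* of rule $i$.

We treat two cumulative update schemes. Scores start at zero, and a rule earns a stake $h(t)$ whenever its issued advice proves correct. In *decision scoring* $h=1$; this is the decision version of method I of Ref. [2]. In *graded scoring* $h=|z|$; this is the linear payoff of Ref. [6]. Each agent follows the highest-scoring rule in his toolbag, with ties broken by a fixed ordering of the pool.

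Let $\langle g\rangle$ be the average of $g$ over weeks $1,\dots,T$, and let $\|g\|=\langle g^2\rangle^{1/2}$. The volatility is $\Delta x=\|x-\langle x\rangle\|$. We also use the typical distance from the cut-off,
$$R=\frac{\langle h|z|\rangle}{\|h\|}=\begin{cases}\langle|x-s|\rangle&\text{(decision scoring)},\\ \|x-s\|&\text{(graded scoring)}.\end{cases}$$
In both schemes $|\langle x\rangle-s|\le R$. Moreover
$$\Delta x^2\le\max(\sigma,1-\sigma)\,pR\quad\text{(decision)},\qquad \Delta x\le R\quad\text{(graded)}.\tag{1}$$
Statements about time averages hold almost surely, up to errors which vanish as $T\to\infty$. This limit is always taken first. When values of $n$ are compared, $\Delta x(n)$ and $R(n)$ denote upper limits. We repeatedly use the martingale law of large numbers: a bounded quantity revealed in week $t$ has the same time average as its conditional expectation given the earlier weeks.

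The upper bound requires some variety in the pool. For a fixed $q>0$, either of the following conditions suffices. Each comes with a number $f$, and all other rules in the pool are arbitrary.

* **(A)** The pool contains the copy rules of lags $1,\dots,M$, with $M\ge qN$. For graded scoring it also contains the mirror rules of these lags. Set $f=\frac12(\sigma-\frac12)^2$ for decision scoring and $f=|\sigma-\frac12|$ for graded scoring.
* **(B)** The pool contains at least $qN$ constant forecasts on each side of $s$. Set $f=0$.

Thus $f=0$ under (A) when $s=p/2$, and under (B) for every cut-off. Write
$$L=\ln(pN),\qquad V=\sqrt{p^2n/N+pL}.$$
The letters $c,C$ denote positive constants depending only on $\sigma_0$ and $q$.

**Theorem 1.** *With probability at least $1-C/(pN)$ over the toolbags, the following hold for either scheme and every initial string.*

*(a) For any pool, $R\ge c\varepsilon W$ and $\Delta x\ge c\sqrt\varepsilon\,W$. Here $W=V$ if $pn\ge120NL$, and $W=V/\sqrt L$ otherwise.*

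*(b) For a pool satisfying (A) or (B),*
$$R\le pf+pn(1-q)^{n-1}+C\varepsilon^{-1/2}L^{3/2}V.\tag{2}$$

The middle term in Eq. (2) is at most 1 once $n\ge n_0=1+\lceil2L/q\rceil$. Hence, for $f=0$ and fixed $\varepsilon$,
$$R\approx\sqrt{p+p^2n/N}\qquad(n_0\le n\le N),\tag{3}$$
up to powers of $L$. With graded scoring the same law holds for $\Delta x$. This scale falls with $N$ and then saturates, as the volatility did in the simulations of Ref. [2].

The reason for Eq. (2) is that the total loss of the agents is measured by $|x-s|$. Fluctuations must therefore be small if each agent does nearly as well as his best rule, and if that rule nearly breaks even. An agent falls behind his best rule only in weeks when two rules compete for the lead. The main task is to show that feedback through the attendance cannot make such weeks common for many agents at once. The proof has four parts.

**(i) Toolbags.**

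The number of holders of a given rule is binomial, with mean at most $pn/N$. By the Chernoff bound it exceeds
$$d=2pn/N+2L$$
with probability at most $e^{-2L}$. We may therefore assume that no rule has more than $d$ holders. Note that $pd=2V^2$.

Suppose next that a fixed recipe extracts, from the draws of agent $j$, a coefficient $b_j\in\{-1,0,1\}$ and a lag $1\le m_j\le N$. Put $Q(\omega)=\sum_jb_je^{\mathrm{i}m_j\omega}$. Except with probability $C/(pN)$,
$$\sup_\omega|Q(\omega)-\mathbb{E}Q(\omega)|\le C\sqrt{pL}.\tag{4}$$
Indeed, by Hoeffding's inequality the real or imaginary part at a given $\omega$ deviates by more than $3\sqrt{pL}$ with probability at most $4e^{-9L/2}$. Apply this at $pN$ equally spaced points, and note that the derivative of $Q-\mathbb{E}Q$ has modulus at most $2pN$.

For every bounded real sequence $g$, Parseval's identity gives
$$\Big\|\sum_jb_j\,g(t-m_j)\Big\|\le\|g\|\sup|Q|,\qquad \sum_jb_j\langle g(t)g(t-m_j)\rangle\ge\|g\|^2\inf\operatorname{Re}Q.\tag{5}$$

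**(ii) Crowds.**

Let $k_i$ be the number of agents following rule $i$ in a given week. These numbers are determined by the past. We claim that in every week
$$\sum_ik_i^2\ge cW^2.\tag{6}$$
If $pn<120NL$, then $W^2\le121p$, and Eq. (6) follows from $\sum_ik_i^2\ge p$.

Otherwise put $r=\lceil N/n\rceil$, so that $p\ge60rL$. A toolbag meets a given set of $r$ rules with probability at least $1-1/e$. By Hoeffding's inequality, fewer than $p/2$ toolbags meet it with probability at most $e^{-0.034p}$. Since $N^re^{-0.034p}\le e^{-L}$, we may assume that every set of $r$ rules meets at least $p/2$ toolbags. The $r$ top-ranked rules then have at least $p/2$ followers. Hence $\sum_ik_i^2\ge p^2/(4r)\ge cV^2$, which proves Eq. (6).

Now write $x(t)=\sum_ik_ia_i(t)$ as its conditional mean plus a martingale difference. The two parts are uncorrelated in time average, so
$$\Delta x^2\ge\Big\langle\sum_ik_i^2\pi_i(1-\pi_i)\Big\rangle\ge c\varepsilon W^2.\tag{7}$$

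To bound $R$, condition on the past, on the set $F$ of rules which toss a fair coin this week, and on the advice of all other rules. By symmetry and Khintchine's inequality, the conditional mean of $|z|$ is at least
$$c\Big(\sum_{i\in F}k_i^2\Big)^{1/2}\ge c\,\frac{\sum_{i\in F}k_i^2}{(\sum_ik_i^2)^{1/2}}.$$
Averaging over $F$ gives $c\theta(\sum_ik_i^2)^{1/2}$. Since $R\ge\langle|z|\rangle$, part (a) follows.

**(iii) Competition for the lead.**

Call week $t$ *close* for an agent if, at its start, the two best distinct rules in his toolbag differ in score by less than $h(t)$. Let $\Lambda$ be the sum of $h(t)$ over all agents and all their close weeks $t\le T$.

**Lemma.** *For any pool in which no rule has more than $d$ holders, almost surely for all large $T$,*
$$\Lambda/T\le CL^{3/2}\sqrt{pd/\theta}\,\|h\|.\tag{8}$$

The first step of the proof adapts the bound on leader changes of Devroye, Lugosi and Neu [11]; see also Ref. [12]. Their bound concerns one learner facing outcomes fixed in advance, whereas our outcomes depend on the coins themselves. We handle this by treating all attendance records simultaneously, as in description-length arguments for adaptive data analysis [13].

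*Proof.* Prescribe a record $w\in\{0,\dots,p\}^T$, and feed it to the rules and the scores in place of the true attendance. Then $h$, $y$ and $a_i^0$ are deterministic, and the scores are independent processes with independent increments. For $\delta\in\{\frac12,1,2,4,\dots\}$, call $t$ a $\delta$-week if $\delta\le h(t)<2\delta$. At most $3L$ values of $\delta$ occur. Fix one, and let $T_\delta$ be the number of $\delta$-weeks.

*One week.* Condition on all coins up to some time. Suppose that $u$ further $\delta$-weeks, $1\le u\le p$, are completed before the $\delta$-week $t$ begins. We show that for each agent
$$\mathbb{P}(t\text{ is close})\le C\sqrt{L/(\theta u)}.\tag{9}$$
We may assume $\theta u\ge800L$, since otherwise the bound is trivial.

Let $Z$ be binomial with parameters $k\ge400L$ and $\frac12$. For every integer $0\le v\le k$,
$$\mathbb{P}(Z=v)\le80\sqrt{L/k}\;\mathbb{P}(Z>v)+e^{-2L}.\tag{10}$$
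To see this, put $\beta=\sqrt{kL}\le k/20$. For $v\ge k/2+\beta$ use Hoeffding's inequality. For smaller $v$, note that
$$\frac{\mathbb{P}(Z=l+1)}{\mathbb{P}(Z=l)}=\frac{k-l}{l+1}\ge1-\frac{10\beta}{k}\qquad(0\le l\le k/2+2\beta).$$
Each of the $\lfloor k/(20\beta)\rfloor\ge k/(40\beta)$ integers following $v$ therefore has probability at least $\frac12\mathbb{P}(Z=v)$. This gives Eq. (10).

Let $X_i$ be the score of rule $i$ at the start of week $t$, and let $k$ be the number of the $u$ weeks in which it tosses a fair coin. We have $k\ge\theta u/2$ except with probability $e^{-\theta u/8}\le e^{-2L}$. Condition on everything but the results of these $k$ tosses. Then $X_i$ is a constant plus the sum of the stakes over a uniformly random subset of the $k$ weeks.

Generate this subset as the first $Z$ elements of an independent random ordering, as in Lubell's chain argument [14]. Given the ordering, $X_i$ increases with $Z$ in steps of at least $\delta$. An interval $[v,v+\delta)$ thus corresponds to at most one value of $Z$, and larger values give $X_i\ge v+\delta$. Averaging Eq. (10), we obtain for every real $v$
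$$\mathbb{P}(v\le X_i<v+\delta)\le\kappa\,\mathbb{P}(X_i\ge v+\delta)+2e^{-2L},\qquad\kappa=80\sqrt{2L/(\theta u)}.$$

Let $Y_i$ be the best score among the other rules in the toolbag; it is independent of $X_i$. In a close week some $i$ has $Y_i\le X_i<Y_i+2\delta$. Apply the last inequality with $v=Y_i$ and with $v=Y_i+\delta$, and sum over $i$. The events $\{X_i\ge Y_i+\delta\}$ are disjoint, so the total is at most $2\kappa+4ne^{-2L}$. Since $ne^{-2L}\le1/p\le1/u$, Eq. (9) follows.

*One agent.* Split the $\delta$-weeks into consecutive groups of size $\tau\le p$, the last possibly shorter. Let $I_1,I_2,\dots$ indicate the agent's close weeks in one group. Condition on the coins preceding any week of the group. Summing Eq. (9) shows that the expected number of close weeks from that week to the end of the group is at most
$$H=C\sqrt{\tau L/\theta}\ge1.$$
Successive conditioning, as in Khas'minskii's lemma [15], gives $\mathbb{E}\sum_{l_1<\dots<l_k}I_{l_1}\cdots I_{l_k}\le H^k$. Therefore
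$$\mathbb{E}\exp\Big(\frac1{4H}\sum_lI_l\Big)\le\mathbb{E}\prod_l\Big(1+\frac{I_l}{2H}\Big)\le\sum_{k\ge0}2^{-k}=2.$$
This holds conditionally on all earlier groups. The total number $K_j$ of close $\delta$-weeks of agent $j$ thus satisfies $\mathbb{E}e^{K_j/(4H)}\le2^{\lceil T_\delta/\tau\rceil}$.

*All agents.* We use Finner's inequality [16], in the manner familiar from tail bounds for read-$k$ families [17]. It states that if nonnegative variables $\Phi_j$ are functions of independent inputs, and each input enters at most $d$ of them, then
$$\mathbb{E}\prod_j\Phi_j^{1/d}\le\prod_j(\mathbb{E}\Phi_j)^{1/d}.$$
Take the coins of each rule as one input. With $K=\sum_jK_j$ we obtain
$$\mathbb{E}e^{K/(4Hd)}\le2^{(p/d)\lceil T_\delta/\tau\rceil}.\tag{11}$$

Let $T\ge p$. If $pT_\delta\ge dLT$, choose $\tau=\lceil pT_\delta/(dLT)\rceil\le p$. The right side of Eq. (11) is then at most $e^{2LT}$. By Markov's inequality, $K\le16HdLT$ except with probability $e^{-2LT}$. That is,
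$$K\le CL\sqrt{pd\,T\,T_\delta/\theta}.\tag{12}$$
If instead $pT_\delta<dLT$, Eq. (12) follows at once from $K\le pT_\delta$.

*All records.* There are $(p+1)^T\le e^{LT}$ records. Equation (12) therefore holds for all records and all $\delta$, except with probability $3Le^{-LT}$. By the Borel–Cantelli lemma this is almost surely so for all large $T$. In particular it holds for the record which actually occurs, for which the prescribed scores are the true ones. Multiply Eq. (12) by $2\delta$, sum over $\delta$, and use $\sum_\delta\delta\sqrt{T_\delta}\le\sqrt{3LT}\,\|h\|$. This gives Eq. (8). ∎

**(iv) Rules which nearly break even.**

We now add up the agents' shortfalls, a standard route from individual learning to collective efficiency [18]. In a week which is not close, the best score in a toolbag rises by exactly the reward of the rule being followed. In a close week it rises by at most $h$. An agent's total reward is therefore at least the final score of any of his rules, minus the stakes of his close weeks.

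Assign to each agent a fixed probability distribution on his toolbag, which we call his benchmark. Let $\ell_i$ be the total weight placed on rule $i$, so that $\ell_i\le d$ and $\sum_i\ell_i=p$. Put
$$B(t)=\sum_i\ell_i[a_i^0(t)-\sigma],\qquad \xi(t)=\sum_i\ell_i[a_i(t)-\pi_i(t)].$$
The conditional variance of $\xi$ is at most $pd/4$, so $\|\xi\|\le\frac12\sqrt{pd}$.

Advice $a$ earns the reward $h[ya+\frac12(1-y)]$. Summing over agents and cancelling common terms gives
$$\langle hyz\rangle\ge\langle hy[(1-\varepsilon)B+\xi]\rangle-\Lambda/T.$$
Since $yz=-|z|$, the Lemma and the Cauchy–Schwarz inequality yield
$$R\le C\varepsilon^{-1/2}L^{3/2}V-(1-\varepsilon)\frac{\langle hyB\rangle}{\|h\|}.\tag{13}$$
The last term, with its sign, is at most $\|B\|$.

It remains to choose the benchmarks. In each case below, an agent lacks the required draws with probability at most $n(1-q)^{n-1}$. Except with probability $e^{-2L}$, there are at most $pn(1-q)^{n-1}+\sqrt{pL}$ such agents. They receive arbitrary benchmarks and $b_j=0$. Each contributes at most 1 to $|B|$, which Eq. (2) allows for. From now on $B$ denotes the contribution of the remaining $p'\le p$ agents.

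*Condition (B).* The agent puts weight $\sigma$ on a constant forecast below $s$, and weight $1-\sigma$ on one above $s$. Then $B=0$.

*Condition (A), graded scoring.* The agent takes the first of his draws which is among the $2M$ copy and mirror rules. Let $m_j$ be its lag, with $b_j=1$ for a copy and $b_j=-1$ for a mirror. Then $\mathbb{E}Q=0$ and
$$B(t)=p'(\tfrac12-\sigma)+\tfrac12\sum_jb_j\,y(t-m_j).\tag{14}$$
Equations (4) and (5) give $\|B\|\le pf+C\sqrt{pL}$.

*Condition (A), decision scoring.* The agent looks at his first two draws among the $M$ copy rules and takes the smaller lag $m_j$, with $b_j=1$. This lag equals $m$ with probability $[2(M-m)+1]/M^2$. Positivity of the Fejér kernel says that $\sum_{m=1}^{J}(J-m)\cos m\omega\ge-J/2$. Adding the cases $J=M$ and $J=M+1$ gives $\operatorname{Re}\mathbb{E}Q\ge-3p/(2M)$. By Eq. (4) and $M\ge qN$, it follows that $\operatorname{Re}Q\ge-CV$.

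Equation (14) holds again. Applying Eq. (5) to $g=y-\langle y\rangle$, we find
$$\langle yB\rangle\ge p'\Big[\tfrac12\langle y\rangle^2-(\sigma-\tfrac12)\langle y\rangle\Big]-CV\ge-pf-CV.$$
In words, no sequence of outcomes can be strongly anticorrelated with itself at all lags.

In each case Eq. (13) gives Eq. (2). This completes the proof of Theorem 1. ∎

We turn to the minimum. Fix $0<\lambda<1$. Call a pool *standard* if, for each $m=1,\dots,M$, it contains the following three rules:

* the weighted average of the last $m$ weeks, with weights proportional to $1,\lambda,\dots,\lambda^{m-1}$, most recent week first;
* the copy rule of lag $m$;
* the mirror rule of lag $m$.

These belong to classes (iii)–(v) of Ref. [2]. The other $N-3M$ rules are arbitrary, and may include arithmetic averages, geometric averages and constant forecasts. Put
$$\rho=M/N,\qquad\mu=\min(p,N),\qquad\eta=L^2/\sqrt{\varepsilon\mu}.$$

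**Theorem 2.** *Consider standard pools with $p,N\to\infty$ and $\eta/\varepsilon\to0$. Suppose that $\rho$ and $\sigma$ converge to limits satisfying $1-2\rho<\sigma<2\rho$. Take $q$ and $f$ from (A), or from (B) if it holds. With probability tending to one over the toolbags,*
$$\Delta x(1)\ge\Big[\tfrac12(1+\lambda)(1-\varepsilon)\sqrt{(2\rho-\sigma)(2\rho+\sigma-1)}-o(1)\Big]p,\tag{15}$$
$$R(n_0)\le(f+C\eta)\,p,\qquad\Delta x(N)\ge c\sqrt\varepsilon\,p.\tag{16}$$
*If $f=0$, the following also hold.*

*(a) Depth. We have $\Delta x(n_0)\le Cp\sqrt\eta$ for decision scoring and $\Delta x(n_0)\le Cp\eta$ for graded scoring. In both schemes*
$$\frac{\min_n\Delta x(n)}{\min\{\Delta x(1),\Delta x(N)\}}\longrightarrow0.$$

*(b) Location. Every minimizer $n^*$ of $R$, and every minimizer of $\Delta x$ under graded scoring, satisfies*
$$2\le n^*\le C\varepsilon^{-3}L^4N/\mu .$$
*Every minimizer of $\Delta x$ under decision scoring satisfies $2\le n^*\le CN\eta/\varepsilon=o(N)$.*

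The hypothesis allows the slips to disappear in the limit; for example, $p=N$ and $\varepsilon=N^{-1/4}$ will do. For fixed $\varepsilon$ and $p$ at least of order $N$, the first bound in (b) reads $n^*=O(\ln^4(pN))$. Also $V\ge p/\sqrt\mu$ for every $n$. For $f=0$ and fixed $\varepsilon$, Theorem 1(a) therefore shows that the minimum of $R$ is $p/\sqrt\mu$ up to logarithms. The same is true of $\Delta x$ under graded scoring.

*Proof.* With probability at least $1-C/p$, Theorem 1 holds for all $n\le N$ together. At $n=n_0$ we have $V\le Cp\sqrt{L/\mu}$, and at $n=N$ we eventually have $W\ge p$. This proves Eq. (16).

At $n=1$ the volatility is large because the holders of weighted averages act as a bloc. Take $\ell_i$ to be the number of holders of rule $i$. Then $z=(1-\varepsilon)B+\xi$, where $B+s$ is the number of agents whose nominal advice is to attend, and $\|\xi\|=o(p)$. By Hoeffding's inequality the copy and mirror rules have $2\rho p+o(p)$ holders. By Eqs. (4) and (5), the number of these advised to attend is $\rho p$, up to an error of norm $o(p)$.

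The weighted average over $m$ weeks advises attendance exactly when
$$S_m(t)=\sum_{k=1}^m\lambda^{k-1}z(t-k)<0.$$
There is an $m_0=O(L)=o(M)$ such that $|S_m-S_M|<\frac12$ for $m_0\le m\le M$. These rules have $\rho p+o(p)$ holders, and they all agree unless $|S_M(t)|<\frac12$.

Given the weeks before $t-1$, that exception confines $x(t-1)$ to at most one integer. At least $p/d$ rules are in use; suppose that $k$ of them toss a fair coin in week $t-1$. By Erdős's inequality [19], a sum of $k$ fair coins with positive weights takes any given value with probability at most $\binom{k}{\lfloor k/2\rfloor}2^{-k}\le(k+1)^{-1/2}$. The exception thus has conditional probability at most
$$\big[\mathbb{E}(k+1)^{-1}\big]^{1/2}\le\sqrt{d/(\theta p)}=o(1).$$

Define
$$G_+=(1-\varepsilon)(2\rho-\sigma)p,\qquad G_-=(1-\varepsilon)(2\rho+\sigma-1)p.$$
Whatever the remaining rules advise, in all but a fraction $o(1)$ of the weeks either
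$$S_M<0\ \text{ and }\ z\ge G_+-o(p),\qquad\text{or}\qquad S_M>0\ \text{ and }\ z\le-G_-+o(p).$$
Let $D=z-S_M/\sum_{k=1}^M\lambda^{k-1}$. In these weeks $D\ge G_+-o(p)$ or $D\le-G_-+o(p)$, and in every week $|D|\le2p$. Hence $\langle(D-G_+)(D+G_-)\rangle\ge-o(p^2)$. Since $\langle D\rangle=0$, this says
$$\|D\|^2\ge G_+G_--o(p^2).$$

On the other hand, $D$ is obtained from $x-\langle x\rangle$ by a linear filter with transfer function
$$\frac{1-e^{\mathrm{i}\omega}}{1-\lambda e^{\mathrm{i}\omega}}+O(\lambda^M).$$
Its modulus is at most $2/(1+\lambda)+o(1)$. Parseval's identity now gives Eq. (15).

Part (a) follows from Eqs. (1), (15) and (16), because $\eta=o(\varepsilon)$. For part (b), Eqs. (1) and (15) show that $R(1)$ and $\Delta x(1)$ are of order $p$, so $n^*\ge2$. If $pn^*<120NL$, the upper bounds are immediate. Otherwise $W\ge p\sqrt{n^*/N}$, and we compare Theorem 1(a) with the value at $n_0$. This gives $\varepsilon\sqrt{n^*/N}\le C\eta$ for the first claim and $\sqrt{\varepsilon n^*/N}\le C\sqrt\eta$ for the second. ∎

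The simulations of Ref. [2] used $s/p=0.6$. At this cut-off all of Theorem 2 applies if a few constant forecasts are present, for example with $\rho=0.32$ and $q=0.01$. A minimum also exists without them. Take decision scoring, $N=3M$, $\lambda=\frac12$ and $0.05\le\varepsilon\le0.2$, so that $f\to0.005$. At $n=N$, Hoeffding's inequality shows that every rule has $(1-1/e+o(1))p$ holders, and all holders of the top-ranked rule follow it. Equations (1), (7), (15) and (16) then give, up to $o(p)$,
$$\Delta x(1)\ge0.08p,\qquad\Delta x(n_0)\le0.055p,\qquad\Delta x(N)\ge0.088p.$$

We close with two limitations of these results.

**(i) Small or error-free markets.**

The proof needs $\varepsilon>0$, although the slips may be arbitrarily rare in a large market and may be tabulated before play begins. The constants are large, so the bounds do not predict the numerical curve at $N=45$, $p=100$. We have not treated scoring by forecast error or by the last week alone.

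**(ii) Rare crashes.**

With decision scoring, Eq. (3) determines the mean absolute fluctuation. For $f=0$ and fixed $\varepsilon$, the minimum standard deviation is only placed between $p\mu^{-1/2}$ and $p\mu^{-1/4}$, up to logarithms. Any excess over the lower value must come from rare weeks with very large deviations. With graded scoring there is no such gap.

In summary, the volatility minimum of the bar-attendance model can be proved with the true history and a shared pool of realistic rules. Without adaptation, the averaging rules move a finite fraction of the agents together. When $f=0$, a logarithmic number of rules per agent removes this herding. Further rules create crowds, whose fluctuations grow as $p\sqrt{n/N}$ up to logarithms.
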